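\documentclass[prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mb}{\mathcal{B}}

\begin{document}

\title{A global swampland criterion for non-canonical kinetic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine when a $P(\phi,X)$ theory can be embedded in a multi-field model that obeys the de Sitter conjecture at every point of field space, rather than along one inflationary trajectory. For any number of heavy fields and any kinetic mixing, the optimal swampland constant is the minimum of $|P_\phi|/(|P|\sqrt{P_X})$ at $X=0$, and explicit embeddings in the hyperbolic plane come arbitrarily close to it. When the heavy fields decouple, the refined conjecture gives exactly the same condition, so that hilltops are excluded. For a large class of embeddings it gives a sharp upper bound on the heavy mass. For theories specified only near a rolling solution we find a different necessary and sufficient condition, which does not involve the swampland constant and holds for every slow-roll solution. We apply these results to DBI inflation, where the kinetic structure drops out of the criterion, and explain why large turning in field space does not suffice.
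\end{abstract}

\maketitle

\section{Introduction}

The effective field theories (EFTs) used in cosmology contain free functions which observations constrain only in part. The swampland program \cite{Vafa,OV} aims to reduce this freedom by identifying the EFTs that cannot descend from quantum gravity. For inflation and dark energy its most restrictive proposal is the de Sitter conjecture \cite{Obied,Agrawal}.

This conjecture concerns sigma models minimally coupled to Einstein gravity. In reduced Planck units their scalar Lagrangian is
\begin{equation}
\mathcal{L}=-\frac12\cG_{ab}(\Phi)\partial_\mu\Phi^a\partial^\mu\Phi^b-V(\Phi), \label{eq:sigma}
\end{equation}
and the conjecture is that, wherever $V>0$,
\begin{equation}
R\equiv\frac{\cG^{ab}\partial_aV\partial_bV}{V^2}\geq c^2 \label{eq:dS}
\end{equation}
for a constant $c>0$ of order unity. The refined conjecture \cite{Garg,OPSV} allows \eqref{eq:dS} to fail at points where
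\begin{equation}
\lambda_{\min}\leq-c'V. \label{eq:refined}
\end{equation}
Here $c'>0$, and $\lambda_{\min}$ is the lowest eigenvalue of $\cH_{ab}\equiv\nabla_a\nabla_bV$ in an orthonormal frame. Both conjectures are statements about all of field space, whether or not a given solution visits it.\footnote{See Ref.~\cite{ART} for a discussion of this distinction.}

Many cosmological models, including $k$-inflation \cite{kinf} and Dirac-Born-Infeld (DBI) inflation \cite{ST,AST}, have instead a Lagrangian $P(\phi,X)$ with $X\equiv-\frac12(\partial\phi)^2$. They can be brought to the form \eqref{eq:sigma} by adding a heavy field \cite{TW,Elder},
\begin{equation}
\mathcal{L}=P(\phi,\chi)+P_\chi(X-\chi)-\frac{1}{2\Lambda^6}(\partial\chi)^2, \label{eq:gelaton}
\end{equation}
which returns the original theory as $\Lambda\to\infty$. Solomon and Trodden \cite{SolTro} evaluated $R$ for this ``UV extension'' on a slow-roll trajectory, taking $\Lambda$ as low as the single-field description permits. They obtained
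\begin{equation}
R_\mathrm{ST}\approx\varepsilon\left(2-\frac{\mb}{3}+\frac{\mb^2}{18}\right),\qquad \mb\equiv\frac{1-c_s^2}{1+c_s^2}\,\frac{P_{\phi X}\dot\phi}{P_XH}, \label{eq:ST}
\end{equation}
with $\varepsilon\equiv-\dot H/H^2$ and $c_s^{-2}\equiv1+2XP_{XX}/P_X$. They concluded that the conjecture calls for large $\mb$ and small $c_s$, and that DBI inflation can comply with it on potentials that would fail with a canonical kinetic term. They noted that the bound should hold away from the trajectory too, but did not impose it there.

The other closest work is that of Mizuno, Mukohyama, Pi and Zhang \cite{Mizuno}, who embedded DBI in a hyperbolic field space and proposed a modified conjecture, phrased in terms of $H$ and the masses of perturbations on a solution. They also considered reading off the potential and metric at $X=0$, but saw no clear justification for this beyond slow roll. Mukohyama and Namba \cite{MN} extended the hyperbolic embedding to general $P(\phi,X)$.\footnote{Other treatments of non-canonical kinetic terms in the swampland include Refs.~\cite{Dasgupta,Seo,KVV}. Particular multi-field models which inflate on steep potentials are given in Refs.~\cite{Brown,BM,APR}.}

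In this paper we ask which $P(\phi,X)$ theories possess \emph{any} UV extension that obeys the conjectures \emph{everywhere}. We find conditions that are both necessary and sufficient, involve $P$ alone, and make no slow-roll approximation. They show that a large value of \eqref{eq:ST} is neither necessary nor sufficient.

In Sec.~\ref{sec:swamp} we derive the criteria for the original and refined conjectures and work out their consequences for inflation. We specialize to DBI in Sec.~\ref{sec:DBI}, relate the results to field-space turning in Sec.~\ref{sec:turning}, and conclude in Sec.~\ref{sec:conc}.

\section{Swampland criteria}
\label{sec:swamp}

\subsection{UV extensions}

We take $P$ to be given, and smooth, on a region
\begin{equation}
\cD=\{\phi\in I,\ X_0(\phi)\leq X\leq X_1(\phi)\},
\end{equation}
where $I$ is a compact interval and $X_0<X_1$ are smooth. We assume that $P_X>0$ and $P_{XX}>0$ on $\cD$, so that $0<c_s<1$ for $X>0$. Until Sec.~\ref{sec:rolling} we set $X_0=0$, so the theory includes static configurations, and we assume that the static potential $U(\phi)\equiv-P(\phi,0)$ is positive on $I$.

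Consider a sigma model in which $\phi$ ranges over an open interval containing $I$, and any number of further fields $\psi^i$ range over a connected manifold:
\begin{equation}
\mathcal{L}=fX-V-\delta A_i\,\partial_\mu\phi\,\partial^\mu\psi^i-\frac{\delta^2}{2}h_{ij}\,\partial_\mu\psi^i\partial^\mu\psi^j. \label{eq:ext}
\end{equation}
The coefficients $f$, $V$, $A_i$ and $h_{ij}$ are arbitrary smooth functions of $(\phi,\psi)$, independent of the parameter $\delta>0$. Absence of ghosts requires $f>0$ and $\hat h_{ij}\equiv h_{ij}-A_iA_j/f>0$. In the decoupling limit $\delta\to0$ the $\psi^i$ acquire masses of order $1/\delta$ and become auxiliary, with potential
\begin{equation}
W\equiv V-Xf.
\end{equation}
We call \eqref{eq:ext} a \emph{UV extension} of $P$ if, for each $(\phi,X)\in\cD$, $W$ attains its minimum over $\psi$ at a smoothly varying point $\psi(\phi,X)$, where $W_{ij}>0$ and $W=-P$. Subscripts on $f$, $V$ and $W$ denote partial derivatives. The model \eqref{eq:gelaton} is an example with $\delta=\Lambda^{-3}$, as are the two-derivative embeddings of Refs.~\cite{Mizuno,MN}.

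At $\psi(\phi,X)$ we have
\begin{equation}
V_i=Xf_i,\qquad f=P_X,\qquad W_\phi=-P_\phi,\qquad V=\cV\equiv XP_X-P. \label{eq:first}
\end{equation}
Differentiating $W_i=0$ gives $\partial_X\psi^i=W^{ij}f_j$ and $\partial_\phi\psi^i=-W^{ij}W_{j\phi}$, where $W^{ij}$ is the inverse of $W_{ij}$. Hence
\begin{equation}
P_{XX}=W^{ij}f_if_j,\quad P_{\phi X}=f_\phi-W^{ij}f_iW_{j\phi},\quad P_{\phi\phi}=-W_{\phi\phi}+W^{ij}W_{i\phi}W_{j\phi}. \label{eq:second}
\end{equation}
The first of these shows that $f_i\neq0$. It also shows that theories with $P_{XX}<0$ have no stable extension, as is known \cite{Elder}.

\subsection{Swampland criterion for $P(\phi,X)$}
\label{sec:criterion}

Our aim is to find the largest $c$ for which some extension obeys \eqref{eq:dS} everywhere. It will be governed by
\begin{equation}
R_0(\phi)\equiv\left.\frac{P_\phi^2}{P_XP^2}\right|_{X=0}=\frac{U'^2}{f_0U^2},\qquad f_0(\phi)\equiv P_X(\phi,0),
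\end{equation}
which is invariant under reparametrizations of $\phi$.

We begin with an upper bound. At the static point $\psi(\phi,0)$ we have $V=U$, $V_i=0$ and $V_\phi=U'$. If $A_i=0$, it follows at once that $R=R_0$ there for every $\delta$.

To include mixing, and for later use, we look at nearby points. Fix $\phi=\phi_0$, place the static point at $\psi=0$, and use the coordinates $(\phi,y^i=\delta\psi^i)$, in which the metric has components $f$, $A_i$ and $h_{ij}$. For any fixed vector $n^i$ define
\begin{equation}
n^\phi=\frac{U'-A_in^i}{f},\qquad w_i=A_in^\phi+h_{ij}n^j,
\end{equation}
with all coefficients evaluated at the static point. The covector $(U',w_i)$ is then the vector $(n^\phi,n^i)$ with its index lowered. At the point
\begin{equation}
\phi=\phi_0,\qquad \psi^i=\delta\,W^{ij}w_j, \label{eq:point}
\end{equation}
Taylor expansion gives $V=U+\cO(\delta^2)$, $V_\phi=U'+\cO(\delta)$ and $\partial V/\partial y^i=w_i+\cO(\delta)$. Therefore
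\begin{equation}
\nabla^aV=(n^\phi,n^i)+\cO(\delta),\qquad R=R_0+\frac{\hat h_{ij}n^in^j}{U^2}+\cO(\delta). \label{eq:Rpoint}
\end{equation}
Taking $n^i=0$, we see that if $R_0<c^2$ anywhere on $I$, every extension violates \eqref{eq:dS} once $\delta$ is small enough.

Conversely, suppose that $R_0>c^2$ throughout $I$. We will construct an extension on the whole hyperbolic plane,
\begin{equation}
\cG_{ab}\dd\Phi^a\dd\Phi^b=\dd\chi^2+f\,\dd\phi^2,\qquad f=e^{2\kappa\chi},\qquad V=v(\phi,f). \label{eq:hyp}
\end{equation}
This has the form \eqref{eq:ext} with $\psi=\kappa\chi$ and $\delta=1/\kappa$. As in Ref.~\cite{MN}, $v$ will be the Legendre transform of $P$. The task is to continue it to all $\phi\in\mathbb{R}$ and $f>0$ so that \eqref{eq:dS} holds.

First continue $\ln f_0$ and $\ln(\sqrt{R_0}-c)$ to smooth functions on $\mathbb{R}$ that are constant for large positive and for large negative $\phi$. Since $U'$ has one sign on $I$, we can continue $U$ by integrating $(\ln U)'=\pm\sqrt{f_0R_0}$. Next, the map $(\phi,X)\mapsto(\phi,f=P_X)$ is a diffeomorphism near $\cD$, so $P_{XX}$ is a positive function of $(\phi,f)$ on a neighborhood of the image of $\cD$. Let $\theta(\phi,f)\in[0,1]$ be smooth, compactly supported in that neighborhood, and equal to 1 on the image. Define $v$ by
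\begin{equation}
v_{ff}=\frac{\theta}{P_{XX}}+(1-\theta)\frac{Uf_0}{f^3},\qquad v\big|_{f=f_0}=U,\qquad v_f\big|_{f=f_0}=0. \label{eq:v}
\end{equation}
Then $v$ is strictly convex in $f$, and $v\geq U>0$. Regarded as a function of $f$, $\cV$ obeys $\cV_f=X$ and $\cV_{ff}=1/P_{XX}$, so $v=\cV$ on the image of $\cD$. It follows that $v-Xf$ has a unique, non-degenerate minimum at $f=P_X$, with value $-P$. We therefore have a UV extension, for which
\begin{equation}
R=\frac{v_\phi^2}{fv^2}+4\kappa^2\left(\frac{fv_f}{v}\right)^2. \label{eq:Rhyp}
\end{equation}

Write $s=\ln(f/f_0)$, and choose a compact interval $K$ of $\phi$ outside which $\theta=0$ and $f_0$, $R_0$ are locally constant. Outside $K$ we have $v=U\cosh s$ and
\begin{equation}
R=R_0e^{-s}+4\kappa^2\tanh^2s. \label{eq:Rout}
\end{equation}
At $s=0$ the first term of \eqref{eq:Rhyp} equals $R_0>c^2$. By compactness on $K$, and by \eqref{eq:Rout} elsewhere, there is an $s_0>0$ such that this term exceeds $c^2$ for all $\phi$ and all $|s|\leq s_0$.

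For $|s|\geq s_0$ we use the second term. Strict convexity makes $fv_f/v$ non-zero there. For sufficiently large or small $f$ we have $\theta=0$, so $v=Uf_0/(2f)+a_\pm f+b_\pm$, with coefficients continuous in $\phi$ and $a_+=\int_{f_0}^\infty v_{ff}\,\dd f>0$. Hence $fv_f/v\to\pm1$ as $s\to\pm\infty$, uniformly on $K$. Together with \eqref{eq:Rout}, this gives a constant $\ell>0$ such that $|fv_f/v|\geq\ell$ for all $\phi$ and all $|s|\geq s_0$. Neither $s_0$ nor $\ell$ depends on $\kappa$. Thus $R\geq c^2$ on the entire plane whenever $\kappa\geq c/(2\ell)$.

Combining the two halves, the critical value of the swampland constant is
\begin{equation}
\boxed{c_{\max}^2=\min_{\phi\in I}\left.\frac{P_\phi^2}{P_XP^2}\right|_{X=0}.} \label{eq:main}
\end{equation}
\emph{If $c<c_{\max}$, there is a UV extension with complete field space which obeys \eqref{eq:dS} everywhere, for all sufficiently small $\delta$. If $c>c_{\max}$, every UV extension violates \eqref{eq:dS} for all sufficiently small $\delta$, and for all $\delta$ when $A_i=0$.}

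The prescription of expanding about $X=0$ is therefore exact, however far from $X=0$ the solutions of interest lie.

\subsection{The refined conjecture}
\label{sec:refined}

One might expect the refined conjecture to rescue a theory with $R_0<c^2$ when $U$ is sufficiently concave, as it does for a canonical scalar at a hilltop. We now show that it does not.

Return to the point \eqref{eq:point}, and write $\cH_{ab}=\partial_a\partial_bV-\Gamma_{c\,ab}\nabla^cV$ in the coordinates $(\phi,y^i)$. Each $y$ derivative brings a factor $1/\delta$, so $\Gamma_{c\,ab}=\cO(1/\delta)$. In particular,
\begin{equation}
\Gamma_{\phi\,\phi\phi}=\frac12f_\phi,\qquad \Gamma_{i\,\phi\phi}=\partial_\phi A_i-\frac{f_i}{2\delta}.
\end{equation}
Using \eqref{eq:Rpoint} we find
\begin{equation}
\cH_{\phi\phi}=\frac{f_in^i}{2\delta}+\cO(1),\qquad \cH_{\phi i}=\cO(\delta^{-1}),\qquad \cH_{ij}=\frac{W_{ij}+\cO(\delta)}{\delta^2}.
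\end{equation}
The heavy block is positive for small $\delta$, and its Schur complement is
\begin{equation}
\cH_{\phi\phi}-\cH_{\phi i}\,(\cH_{kl})^{-1\,ij}\,\cH_{j\phi}=\frac{f_in^i}{2\delta}+\cO(1).
\end{equation}
The same estimates hold for $\cH_{ab}-\lambda\cG_{ab}$ with any fixed $\lambda$. Since $f_i\neq0$, we may choose $f_in^i>0$, and then $\lambda_{\min}\to+\infty$ as $\delta\to0$.

If $R_0(\phi_0)<c^2$, we can also take $n^i$ short enough that \eqref{eq:Rpoint} stays below $c^2$. Both \eqref{eq:dS} and \eqref{eq:refined} then fail at the same point. Since \eqref{eq:dS} implies the refined conjecture, we obtain
\begin{equation}
\boxed{c_{\max}^\text{refined}=c_{\max}\quad\text{for every }c'.} \label{eq:collapse}
\end{equation}
\emph{If $c>c_{\max}$, every UV extension violates the refined conjecture for all sufficiently small $\delta$.}\footnote{The condition $R^{q/2}-a\lambda_{\min}/V\geq b$ of Ref.~\cite{AR}, with $a,b>0$, fails in this limit whatever the value of $R_0$, because $R$ stays bounded at \eqref{eq:point} while $\lambda_{\min}$ diverges.}

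The reason is geometric. A non-zero $P_{XX}$ means that the valley of $V$ is curved. A geodesic parallel to the valley climbs its outer wall, and this adds a positive term to $\cH_{\phi\phi}$ which grows with the curvature. The offending point lies within the domain of the EFT: for $A_i=0$ and $n^i=\tau h^{ij}f_j$ with $\tau>0$, it coincides to leading order with $\psi(\phi_0,X=\tau\delta)$.

\subsection{The refined conjecture at finite mass}

When $R_0<c^2$, the refined conjecture thus limits how heavy the extra fields can be. We can make the limit explicit for extensions in which $A_i=0$, $f$ and $h_{ij}$ are independent of $\phi$, and $D_iD_jf\geq0$. Here $D_i$ is the connection of $h_{ij}$, into which we absorb $\delta^2$. The potential remains arbitrary. This class contains the flat and hyperbolic extensions.\footnote{More generally it contains every such warped metric of non-positive sectional curvature, since the curvature of the mixed planes is $-D_iD_j\sqrt f/\sqrt f$.}

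At $\psi(\phi,X)$, Eq.~\eqref{eq:first} gives the exact expressions
\begin{equation}
\cH_{\phi\phi}=W_{\phi\phi}+\frac X2|Df|^2,\quad \cH_{\phi i}=W_{\phi i}+\frac{P_\phi}{2P_X}f_i,\quad \cH_{ij}=W_{ij}+XD_iD_jf.
\end{equation}
In the quadratic form $\cH_{ab}z^az^b$ we drop the non-negative term $XD_iD_jf$, minimize over $z^i$, and use \eqref{eq:second} with $f_\phi=0$. The result is
\begin{equation}
\cH_{ab}z^az^b\geq f(z^\phi)^2\left(m^2+\kappa F\right), \label{eq:form}
\end{equation}
where
\begin{equation}
m^2\equiv\frac{1}{P_X}\left(-P_{\phi\phi}+\frac{P_\phi P_{\phi X}}{P_X}-\frac{P_\phi^2P_{XX}}{4P_X^2}\right),\qquad \kappa\equiv\frac{|Df|}{2f},\qquad F\equiv X|Df|.
\end{equation}
This $\kappa$ is the geodesic curvature of the lines of constant $\psi$, and agrees with the constant in \eqref{eq:hyp}. A unit vector has $f(z^\phi)^2\leq1$, so \eqref{eq:refined} requires $m^2+\kappa F\leq-c'\cV$.

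Meanwhile $R=(P_\phi^2/P_X+F^2)/\cV^2$, so that $R<c^2$ precisely when
\begin{equation}
F^2<F_c^2\equiv c^2\cV^2-\frac{P_\phi^2}{P_X}.
\end{equation}
Fix $\phi_0$ with $R_0<c^2$, and $X_*\in(0,X_1]$ such that $F_c^2>0$ for $0\leq X\leq X_*$. Let $M$ be the lowest heavy mass on this segment, meaning the largest number with $W_{ij}\geq M^2h_{ij}$ there. By \eqref{eq:second}, $|Df|\geq M\sqrt{P_{XX}}$.

Suppose that the refined conjecture holds on the segment. We have $F=0$ at $X=0$, so there are two possibilities. Either $F<F_c$ all the way to $X_*$, or $F$ reaches $F_c$ at a first point. In the second case \eqref{eq:refined} must hold up to that point, where by continuity
\begin{equation}
\kappa F_c\leq-m^2-c'\cV. \label{eq:crossing}
\end{equation}
Inserting the bound on $|Df|$ in each case, we conclude that
\begin{equation}
\boxed{M\leq\max\left\{\left.\frac{F_c}{X\sqrt{P_{XX}}}\right|_{X_*},\ \max_{0\leq X\leq X_*}\frac{2P_X\left(-m^2-c'\cV\right)}{F_c\sqrt{P_{XX}}}\right\}.} \label{eq:mass}
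\end{equation}
The right-hand side is computed from $P$ alone. We will see in Sec.~\ref{sec:DBI} that it can be saturated.

\subsection{Swampland criterion during inflation}

We next translate \eqref{eq:main} into a constraint on spatially flat, expanding solutions. The Friedmann equations $3H^2=2XP_X-P$ and $\varepsilon H^2=XP_X$ give
\begin{equation}
-P=(3-2\varepsilon)H^2,\qquad \cV=(3-\varepsilon)H^2. \label{eq:fried}
\end{equation}
Because $P$ is increasing and convex in $X$, we have $-P\leq U\leq\cV$, that is,
\begin{equation}
(3-2\varepsilon)H^2\leq U\leq(3-\varepsilon)H^2. \label{eq:sandwich}
\end{equation}
Inflation in these theories is thus always dominated by the static potential.

Consider a stretch of a solution in $\cD$ with $\dot\phi\neq0$ and $\varepsilon\leq\bar\varepsilon<3/2$, and define
\begin{equation}
\xi\equiv\frac{P_X(\phi,0)}{P_X(\phi,X)}=\exp\left[-\frac12\int_0^X\frac{\dd X'}{X'}\left(c_s^{-2}(\phi,X')-1\right)\right].
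\end{equation}
In terms of the number of $e$-folds, $\sqrt{f_0}\,|\dd\phi|=\sqrt{2\varepsilon\xi}\,\dd N$. If $R_0\geq c^2$ then $U$ is monotonic along the solution, and the total change in $\ln U$ is at least $c\int\sqrt{2\varepsilon\xi}\,\dd N$ in magnitude. We bound the same change from above using \eqref{eq:sandwich} at the two ends and $\dd\ln H^2=-2\varepsilon\,\dd N$. This yields
\begin{equation}
\boxed{c\int\sqrt{2\varepsilon\xi}\,\dd N\leq2\int\varepsilon\,\dd N+\ln\frac{3}{3-2\bar\varepsilon}.} \label{eq:efold}
\end{equation}
If $\varepsilon$ and $\xi$ are constant for $N$ $e$-folds, it implies
\begin{equation}
c^2\leq\frac{2\varepsilon}{\xi}\left[1+\frac{1}{(3-2\varepsilon)N}\right]^2. \label{eq:const}
\end{equation}
What reconciles small $\varepsilon$ with $c\sim1$ is therefore the integral of $c_s^{-2}-1$ between $X=0$ and the trajectory. The sound speed on the trajectory need not be small.

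\subsection{Theories defined only near a rolling solution}
\label{sec:rolling}

Some models are trusted only in a band with $X_0>0$. This is the case for $k$-inflation models in which $P_X$ turns negative at small $X$ \cite{kinf}. We now treat this situation, writing
\begin{equation}
L(\phi)\equiv-P(\phi,X_0),\qquad \cV_0(\phi)\equiv\cV(\phi,X_0)>L(\phi),
\end{equation}
and assuming $L>0$ on $I$, as holds during inflation. We require the field space to be complete, since otherwise one could simply cut out the points that violate the conjecture.

Suppose first that such an extension obeys \eqref{eq:dS} for some $c>0$ and some $\delta$. Define $U(\phi)=\inf_\psi V$ for all $\phi$. For $\phi\in I$ we have $V\geq X_0f+L>L$. Also $V_i=X_0f_i\neq0$ at $\psi(\phi,X_0)$, so this point does not minimize $V$. Hence
\begin{equation}
L\leq U<\cV_0\qquad\text{on }I. \label{eq:band}
\end{equation}

We now use the standard deformation argument of Morse theory \cite{Milnor}. For $E>0$, consider the vector field $-\zeta(V)\,V\nabla V/|\nabla V|^2$, where $\zeta\in[0,1]$ is smooth, vanishes for $V\leq E/4$, and equals 1 for $V\geq E/2$. Its norm is at most $1/c$, so by completeness its flow exists for all time. The flow never increases $V$, and it lowers $\ln V$ at unit rate while $V\geq E/2$. It therefore carries any compact path into the set $\{V<E\}$, and maps that set into itself. Since the field space is connected, $\{V<E\}$ is non-empty and path connected. Its projection $\{\phi:U(\phi)<E\}$ is then a non-empty interval.

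Taking $E=\min_IL$, we find a point $\phi_*$ with $U(\phi_*)<\min_IL$. By \eqref{eq:band} it lies outside $I$, and after sending $\phi\to-\phi$ if necessary, it lies to the right. For $\phi_1\leq\phi_2$ in $I$, the interval $\{U<\cV_0(\phi_1)\}$ contains $\phi_1$ and $\phi_*$, and so contains $\phi_2$. Using \eqref{eq:band} again,
\begin{equation}
\boxed{L(\phi_2)<\cV_0(\phi_1)\quad\text{for all }\phi_1\leq\phi_2\text{ in }I.} \label{eq:mono}
\end{equation}

Conversely, assume \eqref{eq:mono} and fix any $c$. We will continue $P$ down to $X=0$ so that Sec.~\ref{sec:criterion} applies. The function $L^*(\phi)=\max_{\phi'\geq\phi}L(\phi')$ is continuous and non-increasing, with $L\leq L^*<\cV_0$. Raising it by half the minimum of $\cV_0-L^*$, smoothing it, and adding a small negative slope, we obtain a smooth $U$ with $U'<0$ and $L<U<\cV_0$. Choose a constant $f_0>0$ so small that
\begin{equation}
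U'^2>c^2f_0U^2,\qquad f_0X_0<U-L \label{eq:f0}
\end{equation}
on $I$. For $0\leq X\leq X_0$, define $P$ by $P(\phi,0)=-U$, $P_X(\phi,0)=f_0$ and $P_{XX}=q(\phi,x)/X_0^2$, where $x=X/X_0$. This joins smoothly onto the given theory if $q$ agrees near $x=1$ with a smooth continuation of the given $X_0^2P_{XX}$, and
\begin{equation}
\int_0^1(1-x)\,q\,\dd x=U-L-f_0X_0,\qquad \int_0^1x\,q\,\dd x=\cV_0-U. \label{eq:moments}
\end{equation}

Both right-hand sides are positive, and so a positive $q$ exists. Indeed, start from a positive $q_0$ with the required form near $x=1$, and with so small an integral that it leaves a positive deficit in both equations for all $\phi\in I$. Add $a_1(\phi)\rho_1(x)+a_2(\phi)\rho_2(x)$, where $\rho_1$ and $\rho_2$ are non-negative bump functions of unit integral, supported in $(0,1)$ close to 0 and 1 respectively. Then \eqref{eq:moments} is a linear system for $a_{1,2}$ whose matrix is as close to the identity as we wish, so its solution is smooth and positive. The continued theory has $P_X,P_{XX}>0$, and $R_0>c^2$ by \eqref{eq:f0}. Sec.~\ref{sec:criterion} now supplies the extension.

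We have shown the following. \emph{If \eqref{eq:mono} fails for both orientations of $\phi$, no complete UV extension obeys \eqref{eq:dS} for any $c>0$. If it holds, then for every $c$ there is an extension on the hyperbolic plane which obeys \eqref{eq:dS} everywhere.}

Condition \eqref{eq:mono} is very weak. Along a solution with $\dot\phi>0$ and $\varepsilon<3/2$, Eq.~\eqref{eq:fried} gives
\begin{equation}
\frac{\dd\cV}{\dd N}=-\varepsilon H^2\left[2(3-\varepsilon)+\eta\right],\qquad \eta\equiv\frac{\dd\ln\varepsilon}{\dd N}.
\end{equation}
If $\eta\geq-2(3-\varepsilon)$, then $-P(\phi_2)<\cV(\phi_2)\leq\cV(\phi_1)$ on the solution. A strict inequality on a compact set survives small perturbations, so \eqref{eq:mono} holds for a thin enough band around the solution. This covers every slow-roll solution, with any $0<c_s<1$ and any $\mb$. No constraint of the type \eqref{eq:ST} can therefore follow from the conjecture using only data near the trajectory.

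\section{DBI}
\label{sec:DBI}

DBI inflation \cite{ST,AST} describes a brane moving in a warped throat, and its Lagrangian is specified all the way down to $X=0$:\footnote{In the notation of Ref.~\cite{SolTro}, our $\phi$ is $\phi_\mathrm{c}$, our $T$ is $1/(g_sf)$, and our $U$ is $(V+1/f)/g_s$.}
\begin{equation}
P=T(\phi)\left(1-\sqrt{1-\frac{2X}{T(\phi)}}\right)-U(\phi).
\end{equation}
With $\gamma\equiv(1-2X/T)^{-1/2}$ we have $P_X=\gamma$, $P_{XX}=\gamma^3/T$ and $\xi=c_s=1/\gamma$. The criterion \eqref{eq:main} becomes
\begin{equation}
c_{\max}=\min_I\frac{|U'|}{U}.
\end{equation}
At fixed $U$ the warping has dropped out. A static potential that violates the bound with a canonical kinetic term also violates it with a DBI kinetic term. What the DBI structure provides is inflation on potentials that already obey the bound.

To compare with \eqref{eq:ST}, consider the known power-law solutions \cite{Spalinski,CL}, which have constant $\varepsilon<1$ and $\gamma>1$:
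\begin{equation}
T=\frac{2\varepsilon\gamma}{\gamma^2-1}H^2,\quad U=\left(3-\frac{2\varepsilon\gamma}{\gamma+1}\right)H^2,\quad \dot\phi=\sqrt{\frac{2\varepsilon}{\gamma}}\,H,\quad H^2\propto e^{-\sqrt{2\varepsilon\gamma}\,\phi}.
\end{equation}
One checks directly that these solve both Friedmann equations. They have
\begin{equation}
R_0=2\varepsilon\gamma,\qquad \mb=\varepsilon\,\frac{(\gamma^2-1)^2}{\gamma^2+1}.
\end{equation}
They therefore saturate \eqref{eq:const} as $N\to\infty$, which shows that the bound is sharp.

Now send $\gamma\to\infty$ at fixed $R_0$. The slow-roll assumptions behind \eqref{eq:ST} hold ever more accurately, and
\begin{equation}
R_\mathrm{ST}\simeq\frac{R_0^3}{144}\,\gamma\to\infty.
\end{equation}
The estimate on the trajectory can thus be arbitrarily large in a theory with arbitrarily small $c_{\max}$. In the other direction, $\varepsilon=0.05$ and $\gamma=10$ give $R_\mathrm{ST}\approx0.08$, although $c_{\max}=1$.

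For slowly varying parameters, \eqref{eq:const} and $r=16\varepsilon c_s$ \cite{GM} give
\begin{equation}
c\lesssim\sqrt{\frac{2\varepsilon}{c_s}}=\frac{1}{c_s}\sqrt{\frac r8}.
\end{equation}
This is weaker by a factor $c_s^{-1/2}$ than the bound $c<\sqrt{2\varepsilon}$ used in Ref.~\cite{KVV}. As an illustration, the separate 95\% limits $r<0.036$ \cite{BK} and $c_s\geq0.086$ \cite{Planck} give $c\lesssim0.8$, before any constraint from the spectral tilt.

Finally we turn to the refined conjecture. Take $T$ constant, and let $\phi_0$ be a hilltop with $U'=0$ and $U''=-\eta_0U<0$. The extension of Ref.~\cite{Mizuno} is \eqref{eq:hyp} with
\begin{equation}
V=U+T(\cosh s-1),\qquad s=2\kappa\chi,
\end{equation}
and we take $\kappa>c/2$. At $\phi_0$ we have $\gamma=e^s$, $F=2\kappa T\sinh s$, $F_c=cV$ and $m^2=-\eta_0U/\gamma$, and the squared heavy mass is $4\kappa^2T/\gamma$. Since $2\kappa>c$, $F$ overtakes $F_c$ at some $s>0$. Using $\gamma\geq1$ and $V\geq U$ in \eqref{eq:crossing}, we find
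\begin{equation}
\kappa\leq\frac{\eta_0-c'}{c}. \label{eq:kappa}
\end{equation}
The limit $\kappa\to\infty$, in which the extension reduces to DBI, is excluded however sharp the hilltop is.\footnote{This does not contradict Ref.~\cite{Mizuno}, whose modified conjecture replaces $\lambda_{\min}$ by a squared mass of perturbations on a solution.}

This bound is optimal. Suppose that $c/2<\kappa<(\eta_0-c')/c$. Since $\cosh s-1\leq|\sinh s|$, a point with $\phi=\phi_0$ and $R<c^2$ has $(2\kappa-c)T|\sinh s|<cU$, so $s=\cO(1/T)$. At such a point
\begin{equation}
\frac{\cH_{\phi\phi}}{f}=e^{-s}U''+\kappa V_\chi\leq(\kappa c-\eta_0)U+\cO(1/T),
\end{equation}
which lies below $-c'V$ for large $T$. The refined conjecture then holds on the whole line $\phi=\phi_0$. Now take $X_*$ to be a large fixed multiple of $U$ and let $T\to\infty$. To leading order the two sides of \eqref{eq:mass} are $2\kappa\sqrt T$ and $2\sqrt T(\eta_0-c')/c$, and they agree as $\kappa$ approaches \eqref{eq:kappa}. Under its hypotheses, \eqref{eq:mass} therefore cannot be improved by any constant factor.

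\section{Turning}
\label{sec:turning}

Multi-field inflation can proceed on a steep potential if the trajectory turns rapidly \cite{AP}, and Ref.~\cite{SolTro} interpreted \eqref{eq:ST} in this way. Here we show that our extensions can be chosen to contain a given inflationary solution exactly, and use this to identify the role of turning.

Take a homogeneous solution of the $P(\phi,X)$ theory in $\cD$ with $\dot\phi\neq0$, and reparametrize $\phi$ so that $P_X=1$ along it. This leaves \eqref{eq:main} and \eqref{eq:mono} unchanged. Build the extension \eqref{eq:hyp} in this coordinate. Its scalar equations are
\begin{equation}
\Box\chi+2\kappa f(X-v_f)=0,\qquad \nabla_\mu(f\nabla^\mu\phi)=v_\phi.
\end{equation}
On the solution, $f=1$ gives $v_f=X$ and $v_\phi=-P_\phi$. Both equations are therefore solved by the given $\phi(t)$ together with $\chi=0$, and the stress tensors of the two theories agree. The original cosmology is an exact solution of the extension for every $\kappa$.

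Combining this with Sec.~\ref{sec:rolling} gives a strong existence statement. \emph{For any $c$, any finite stretch of inflation with $0<c_s<1$, $P_X>0$, $\dot\phi\neq0$ and $\eta\geq-2(3-\varepsilon)$ is an exact solution of a model on the hyperbolic plane which obeys \eqref{eq:dS} everywhere and reduces to the given $P(\phi,X)$ near the trajectory.}

The trajectory $\chi=0$ is a horocycle, with turning rate $\Omega=\kappa|\dot\phi|$. By \eqref{eq:second} the heavy mass on it is $M^2=4\kappa^2/P_{XX}$, so $c_s^{-2}=1+4\Omega^2/M^2$. The components of the gradient are $V_\chi=\kappa\dot\phi^2$ and $V_\phi=-(3-\varepsilon+\eta/2)H\dot\phi$. Thus, on the trajectory,
\begin{equation}
R=\frac{2\varepsilon}{(3-\varepsilon)^2}\left[\left(3-\varepsilon+\frac\eta2\right)^2+\frac{M^2}{4H^2}\left(c_s^{-2}-1\right)\right]. \label{eq:Rtraj}
\end{equation}
These are the familiar relations of two-field inflation \cite{Achucarro10,HP,AP}, which here hold exactly.

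Equation \eqref{eq:Rtraj} uses only $v=\cV$ near the trajectory, so it applies whether or not the theory meets our criteria. It does not contain $\mb$, and it grows without bound with $M$. The value of $R$ on the trajectory is therefore a property of the extension chosen. The turning contribution to $|\nabla V|$ is $F=X|Df|$, which vanishes at $X=0$ for any mass. This is why turning can always satisfy the conjecture on the trajectory, but cannot satisfy it in a theory with $R_0<c^2$.

The geodesic distance between the ends of the trajectory is $(2/\kappa)\sinh^{-1}(\kappa\Delta\phi/2)$, which tends to zero at large $\kappa$. As in Ref.~\cite{BPR}, the distance conjecture \cite{OV} in its geodesic form then adds no further constraint.

\section{Conclusions}
\label{sec:conc}

We have characterized the $P(\phi,X)$ theories with $P_X,P_{XX}>0$ that admit a sigma-model extension obeying the de Sitter conjecture on all of field space. If the theory is defined down to $X=0$, the answer is \eqref{eq:main}, apart from the borderline value $c=c_{\max}$. The refined conjecture gives the same answer when the heavy fields decouple, and for warped extensions with convex $f$ it bounds their mass by \eqref{eq:mass}. If the theory is defined only in a band of rolling configurations, the answer for the original conjecture is \eqref{eq:mono}, which does not involve $c$. For DBI inflation the canonical bound on the static potential applies unchanged.

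Our analysis is classical and takes the conjectures as given. The extensions we construct can be strongly curved in Planck units, and we have not addressed their quantum corrections or whether they arise in string theory. An independent bound on that curvature would restrict them further.

Higher-derivative theories are covered only in part. On eliminating $\psi^i$, the mixing term in \eqref{eq:ext} produces a cubic galileon interaction $\delta\,G_3(\phi,X)\Box\phi$ with $G_{3X}=A_i\partial_X\psi^i$, and we have seen that this does not affect the criterion as $\delta\to0$. The problem raised in Ref.~\cite{SolTro}, of treating galileon and Horndeski terms of finite size, remains open.

\end{document}
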